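\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The shape of the minimal set of a Kuperberg flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C10, 37B45, 55P55}

\begin{abstract} The plug which K. Kuperberg used to disprove the smooth Seifert conjecture contains a unique minimal set. Hurder and Rechtman posed the problems of showing that this set is movable when the plug is generic, and of constructing a plug for which it is not movable. We solve both. For a generic plug the inclusion of the minimal set in the plug is a shape equivalence, so the minimal set has the shape of a wedge of three circles. On the other hand, there is a $C^{\infty}$ Kuperberg plug whose minimal set carries a nonzero integral \v{C}ech class divisible by every power of $3$, and is therefore not movable.
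\end{abstract}

\maketitle

\section{Introduction}

A flow on a closed manifold has minimal sets even if it has no periodic orbits, and one would like to know what they look like. Since their local topology is usually bad, the natural language for this is shape theory. The simplest compacta from that point of view are those with the shape of a finite polyhedron. Next come the movable ones \cite{borsuk}, a class which contains every plane continuum but not the solenoids. In this paper we find where the minimal set of Kuperberg's smooth aperiodic flow \cite{kuperberg} stands in this hierarchy.
\smallskip

A) A Kuperberg plug $\K$ is obtained by inserting two pieces of a Wilson plug into that same plug. It has the homotopy type of a wedge of three circles and contains a unique minimal set $\Sigma$ (\cite{ghys}, \cite{matsumoto}). The construction involves many choices and does not prescribe $\Sigma$ in advance.

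Motivated by a question of Kuperberg about the shape of $\Sigma$, Hurder and Rechtman \cite{HR} studied the plugs that satisfy certain quadratic nondegeneracy conditions, which they call generic. They proved that $\Sigma$ then satisfies the Mittag-Leffler condition in homology \cite[Theorem 1.6]{HR}, which is necessary for movability. Movability itself was left open. It is Problem 9.11 in \cite{perspectives}, and Kuperberg raised it again in \cite{abstract}. We prove the following:

\begin{theorem*} For a generic Kuperberg flow the inclusion $\Sigma \subseteq \K$ is a shape equivalence. In particular $\Sigma$ has the shape of a wedge of three circles, and it is movable.
\end{theorem*}

This needs to be compared with \cite[Theorem 1.5]{HR}, which says that $\Sigma$ ``does not have stable shape''. That statement has been read as saying that $\Sigma$ does not have the shape of a polyhedron \cite{abstract}, and our theorem contradicts this reading. The argument in \cite{HR} rests on a sequence of approximations of $\Sigma$ whose first Betti numbers are unbounded, while the bonding maps of a subsequence have rank $3$ in homology. Both facts are compatible with the theorem above. The word ``stable'' is also used for the existence of a basis of neighbourhoods whose inclusions are homotopy equivalences. That is a stronger property, which depends on the embedding, and we make no claim about it.
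\smallskip

B) Genericity plays no role in our arguments. The two periodic orbits of the Wilson plug bound an invariant annulus, the Reeb cylinder. Let $\M \subseteq \K$ be the closure of the union of the orbits through what remains of this annulus after the insertions. It is an invariant continuum containing $\Sigma$.

\begin{theorem} \label{thm:shape} For every Kuperberg flow the inclusion $\M \subseteq \K$ is a shape equivalence.
\end{theorem}

The statement in A) follows because $\Sigma = \M$ for generic flows \cite[Theorem 1.3]{HR}. Our second result solves Problem 9.12 in \cite{perspectives}, which asks for a Kuperberg flow whose minimal set is not movable.

\begin{theorem} \label{thm:example} There is a $C^{\infty}$ Kuperberg flow such that $\check{H}^1(\Sigma;\Z)$ contains a nonzero class divisible by every power of $3$. Its minimal set is not movable.
\end{theorem}

C) Both proofs use the recursive description of the orbits given in \cite{kuperberg} and \cite{kuperbergs}: a Kuperberg orbit follows a Wilson orbit and makes detours along other Wilson orbits, of strictly larger radius. For Theorem \ref{thm:shape} we show that a covering of $\M$ is determined by what happens at the smallest radius. The rest of $\M$ is recovered by adding one product family of orbit segments after another. Adding and removing such families is a familiar device in the theory of isolating blocks (\cite{conleyeaston}, \cite[\S 5]{sanchez}). Here no isolating block for $\M$ is available, and the radius takes its place. The delicate point is that the detours become infinitely long at two points. For Theorem \ref{thm:example} we design the plug so that the small radii visited by $\Sigma$ lie in an explicit thin set, over which the number of detours can be prescribed modulo $3$.

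Section \ref{sec:background} recalls the construction of the plug. Section \ref{sec:structure} describes $\M$, Section \ref{sec:bundles} compares bundles over $\M$ and over $\K$, and Section \ref{sec:proof} proves Theorem \ref{thm:shape}. The example is built in Section \ref{sec:example}, which depends only on Section \ref{sec:background}. Section \ref{sec:remarks} has some final comments.

\section{Background definitions} \label{sec:background}

\subsection{} Our reference for shape theory is \cite{mardesic}. A map of compacta $Z \to Z'$ is a shape equivalence if it induces a bijection of homotopy classes $[Z',A] \to [Z,A]$ for every ANR $A$. A compactum $Z$ in the interior of a manifold is movable if every neighbourhood $U$ of $Z$ contains a neighbourhood $V$ which can be deformed, within $U$, into any given neighbourhood of $Z$. Finite polyhedra are movable and movability is a shape invariant. Maps and homotopies from $Z$ into an ANR extend to a neighbourhood of $Z$.

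A \emph{$G$--bundle} will mean a principal bundle whose group $G$ is discrete. Such a bundle has a parallel transport along paths, and its isomorphisms are given in local trivializations by locally constant functions. Hence two isomorphisms agree on an open and closed set, and an isomorphism over a compact subset of a metric space extends to a neighbourhood.

\subsection{The Wilson plug} We follow \cite[\S\S 2 and 3]{perspectives} and list only the features that we need. Let $B = [1,3] \times \R/2\pi\Z$, $J = [-2,2]$ and $\W = B \times J$, with coordinates $(r,\theta,z)$. The Wilson field is \[g(r,z)\,\partial_z + f(r,z)\,\partial_{\theta}.\] Here $g \geq 0$ is smooth, even in $z$, and vanishes exactly at $(2,\pm 1)$. The function $f$ is smooth, odd in $z$, equal to $1$ near $(2,-1)$ and to $0$ near $\partial \W$. The radius $r$ is constant along orbits. The Reeb cylinder $\cR = \{r = 2, |z| \leq 1\}$ is bounded by the two periodic orbits, $O_1$ at $z = -1$ and $O_2$ at $z = 1$.

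For $u \in B$ write $u^{\pm} = (u,\pm 2)$. If $r(u) \neq 2$ the orbit of $u^-$ is an arc $W(u)$ ending at $u^+$. If $r(u) = 2$ we let $W(u)$ be the union of the forward orbit of $u^-$ and the backward orbit of $u^+$. These two halves spiral onto $O_1$ and $O_2$ respectively. In both cases the point of $W(u)$ at height $z$ has angle
\begin{equation} \label{eq:angle} \theta(u) + 2\pi\,\omega(r,z), \qquad \text{where} \quad \omega(r,z) = \frac{1}{2\pi}\int_{-2}^{-|z|} \frac{f(r,\zeta)}{g(r,\zeta)}\, d\zeta. \end{equation}

\subsection{The Kuperberg plug} Let $L = L_1 \cup L_2 \subseteq \{r > 1\} \subseteq B$ be the union of two disjoint disks, each meeting the circle $r = 3$ in an arc. Set $\alpha = L \cap \{r = 3\}$ and let $\alpha'$ be the closure of $\partial L - \alpha$. The insertion is a smooth embedding $\sigma : L \times J \to \W - (L \times J)$ with these properties:
\begin{itemize}
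\item[(I1)] Its image meets $\partial \W$ in $\sigma(\alpha' \times J)$, which lies in $\{r = 1\}$.
\item[(I2)] Each $\sigma(u \times J)$ is a positively oriented arc of a Wilson orbit, and each $\sigma(L \times z)$ is transverse to the flow. Thus $\rho(u) := r(\sigma(u,z))$ does not depend on $z$ and has no critical points.
\item[(I3)] There are points $p_i = (2,\theta_i)$ in the interior of $L_i$ such that $\sigma(p_i \times J) \subseteq O_i$. The set $\sigma(L_i \times J)$ misses $O_j$ for $j \neq i$.
\item[(I4)] (Radius inequality) $\rho(u) < r(u)$ unless $u \in P := \{p_1,p_2\}$.
\end{itemize}

The plug $\K$ is the quotient of $\W$ by $y \sim \sigma(y)$, and $\tau : \W \to \K$ is the projection. It is an orientable manifold, homeomorphic to the product of an interval and a connected surface with boundary. Let $\W'$ be the closure of $\W - \sigma(L \times J)$. Then $\K$ is also obtained from $\W'$ by gluing $(L \times \partial J) \cup (\alpha \times J)$ to its image under $\sigma$. Up to parametrization, the orbits of the Kuperberg flow $\varphi$ are concatenations of images of Wilson arcs in $\W'$.

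We shall use three known facts. The flow has no periodic orbits \cite{kuperberg}. Its unique minimal set $\Sigma$ contains $\tau(p_1^-)$ (\cite{ghys}, \cite{matsumoto}). The closure $\M$ of the union of the orbits through $\tau(\cR \cap \W')$ is a continuum in the interior of $\K$ \cite{HR}.

\subsection{} Write $e(v) = \sigma(v,-2)$. We say that $v \in L$ is a \emph{child} of $u \in B$ if $e(v) \in W(u)$, and a child of $\cR$ if $e(v) \in \cR$. In the first case $\rho(v) = r(u)$ and we write $u = \Pi(v)$. Descendants are defined by iteration. The following lemma goes back to \cite{kuperberg}.

\begin{lemma} \label{lem:orbits} If $r(u) > 2$, there is an orbit segment $K(u)$ of $\varphi$ from $\tau(u^-)$ to $\tau(u^+)$, and its duration is continuous in $u$. It is obtained from $W(u)$ by replacing $\sigma(v \times J)$ with $K(v)$ for each child $v$ of $u$. The forward orbit of $\tau(p_i^-)$ and the backward orbit of $\tau(p_i^+)$ are obtained in the same way from the two halves of $W(p_i)$.
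\end{lemma}
\begin{proof} Fix $\delta > 0$. For $r(u) \geq 2+\delta$ the length of $W(u)$ and the number of children of $u$ are bounded. By (I4) the radius of a child exceeds $r(u)$ by a definite amount. Downward induction on the radius gives the description of $K(u)$ and a bound on its duration. The duration is uniquely determined because there are no periodic orbits, so it has a closed graph and is continuous. The children of $p_i$ are not in $P$, so they have $r > 2$, and the last assertion follows.
\end{proof}

\section{The structure of $\M$} \label{sec:structure}

\subsection{} Let $C$ be the smallest closed subset of $L$ that contains the children of $\cR$ and the children of each of its own points. Set \[X := \cR \cup \bigcup_{u \in C} W(u).\] One should think of $X$ as $\M$ with the insertions undone.

\begin{lemma} \label{lem:X} The following hold:
\begin{itemize}
\item[(i)] $\rho \geq 2$ on $C$, and $C \cap \{r \leq 2\} = P$.
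\item[(ii)] $X$ is compact and $e^{-1}(X) = C$.
\item[(iii)] $\tau^{-1}(\M) \cap \W' = X \cap \W'$.
\end{itemize}
\end{lemma}
\begin{proof} (i) By (I4) the closed set $\{\rho \geq 2\}$ has the two properties that define $C$, so it contains $C$. The second assertion follows from (I3) and (I4).

(ii) Suppose $y_n \in W(u_n)$ converge to $y$, with $u_n \to u$ in $C$. If $r(u) > 2$ then $y \in W(u)$. Otherwise $r(y) = 2$. Then either $y \in \cR$, or the orbit of $y$ reaches the top or bottom of $\W$ in finite time and again $y \in W(u)$. Thus $X$ is compact. The closed set $e^{-1}(X)$ is contained in $C$ and has its two defining properties, so it equals $C$.

(iii) $X$ meets $B \times \partial J$ in $C \times \partial J$, the side $r = 3$ in $(C \cap \alpha) \times J$, and the image of $\sigma$ in $\sigma(C \times J)$. Hence $X \cap \W'$ is saturated for the gluing. Its image is closed and invariant, so it contains $\M$. Conversely, the points $\tau(p_i^{\pm})$ lie in $\tau(\cR \cap \W')$. By Lemma \ref{lem:orbits} the closed set $\{u \in C : \tau(u^-) \in \M\}$ has the two defining properties of $C$, so it is all of $C$. The same lemma then gives $\tau(X \cap \W') \subseteq \M$.
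\end{proof}

Call $u \in C$ \emph{accessible} if there is a path $c : [0,1] \to C$ with $c(0) = u$, $c(1) \in \alpha$ and $c(t) \notin P$ for $t > 0$.

\begin{lemma} \label{lem:paths} Accessible points are dense in $C$.
\end{lemma}
\begin{proof} Points of $C \cap \alpha$ are accessible. All other points of $C$ are interior to $L$, since $\rho = 1$ on $\alpha'$.

Let $v \in {\rm int}\ L_i$ be a child of $\cR$. As $\rho$ has no critical points in the disk $L_i$, the component of $\{\rho = 2\} \cap {\rm int}\ L_i$ through $v$ is an arc with ends on $\alpha$. Its image under $e$ is transverse to the flow within the cylinder $r = 2$. It therefore crosses $O_i$ always in the same direction, hence at most once, and it misses the other periodic orbit. The part of the arc that is mapped into $\cR$ thus joins $v$ to $\alpha$, and can contain $p_i$ only as its other endpoint. So $v$ is accessible.

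Now let $u$ be accessible by a path $c$, and let $v \in {\rm int}\ L$ be a child of $u$. By transversality $v$ continues to a child $v_t$ of $c(t)$. The arcs $W(c(t))$ have bounded length for $t$ away from $0$, so the continuation can only stop when $v_t$ reaches $\partial L$. It must stop, because $c(1)$ has radius $3$ and so has no children. Since $v_t \in C$ and $\rho(v_t) > 2$ for $t > 0$, the point $v$ is accessible.

Finally, if $u_n \to u$ and $v \in {\rm int}\ L$ is a child of $u$, then $v$ is a limit of children of the $u_n$. Therefore the closure of the set of accessible points has the two defining properties of $C$.
\end{proof}

\subsection{} The length of $K(u)$ tends to infinity as $u$ approaches $P$. The next result will show that, as far as bundles are concerned, this singularity is removable.

\begin{proposition} \label{prop:removable} A locally constant function $h$ defined on a punctured neighbourhood of $p_i$ in $C$ is constant on a smaller punctured neighbourhood. Moreover, $p_i$ is not isolated in $C$.
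\end{proposition}
\begin{proof} The functions $\rho$ and $s = 1 - |z \circ e|$ are coordinates on $L$ near $p_i$. Let $\Delta$ be a small closed square centered at $p_i$ in these coordinates. The children of $\cR$ in $\Delta$ form the segment $\Gamma = \{\rho = 2, s \geq 0\} \subseteq C$, so $p_i$ is not isolated.

Each $v \in (C \cap \Delta) - \Gamma$ is the child of a point $\Pi(v) \in C \subseteq L$, which by \eqref{eq:angle} depends continuously on $v$. Choose real valued determinations of $\theta$ on the disks $L_1$, $L_2$ and $e(\Delta)$. Then \[\nu(v) := \omega(e(v)) - \frac{\theta(e(v)) - \theta(\Pi(v))}{2\pi}\] is a continuous, integer valued function on $(C \cap \Delta) - \Gamma$. The integral of $1/g(2,\zeta)$ diverges as $\zeta \uparrow -1$, so by Fatou's lemma $\nu(v) \to +\infty$ as $v$ approaches $\Gamma$.

Let $h_0$ be the value of $h$ on $\Gamma - \{p_i\}$, and let $A$ be the subset of $(C \cap \Delta) - \{p_i\}$ where $h \neq h_0$. The set $A \cap \partial \Delta$ is compact and misses $\Gamma$, so $\nu$ has an upper bound $\nu_0$ on it. An accessible point of $A$ is joined to $\partial \Delta$ by a path in $(C \cap \Delta) - \{p_i\}$. This path stays in $A$, so $\nu$ is constant along it. By Lemma \ref{lem:paths} we get $\nu \leq \nu_0$ on all of $A$. Hence $A$ does not accumulate at $p_i$.
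\end{proof}

\subsection{} We also need one fact about the position of $\M$ in the plug.

\begin{proposition} \label{prop:connected} $\K - \M$ is connected.
\end{proposition}
\begin{proof} Let $O$ be the component of $\K - \M$ that contains $\partial \K$. It suffices to show that $O$ is dense in $\K$.
\smallskip

{\it Claim 1.} $\tau(\W' \cap \{r < 2\}) \subseteq O$.

{\it Proof.} This set misses $\M$ by Lemma \ref{lem:X}. Let $u \in L$ have $\rho(u) < 2$. Following the gradient of $-\rho$ we join $u$ to $\partial L$ within $\{\rho < 2\}$, and so outside $C$. If we arrive at $\alpha'$, then both points $\tau(u^{\pm})$ are joined to $\partial \K$ outside $\M$. If we arrive at $v \in \alpha$, they are joined to each other through $\tau(v \times J)$. In either case they lie in the same component of $\K - \M$. Thus any point of $\W' \cap \{r < 2\}$ can be moved back along its Wilson orbit, skipping the arcs $\sigma(u \times J)$, without changing the component of its image. We arrive at a point $w^-$ with $r(w) < 2$. If $w \notin L$ then $\tau(w^-) \in \partial \K$. If $w \in L$ we move it radially inwards until it reaches $\alpha'$. $_{\blacksquare}$
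\smallskip

{\it Claim 2.} The set $Z$ of points $u$ such that $\Pi^n(u) \in L \cap \{\rho > 2\}$ for all $n \geq 0$ has zero area.

{\it Proof.} For $u \in Z$ the radii of the $\Pi^n(u)$ decrease to a limit, so $\Pi^n(u) \to P$ by (I4). Let $Z_{\epsilon}$ be the set of $u \in Z$ all of whose iterates are $\epsilon$--close to $P$. Since $\Pi$ is a local diffeomorphism on $\{\rho > 2\}$, it is enough to show that $Z_{\epsilon}$ has zero area for some $\epsilon$. Below, $c_1,c_2,\ldots$ are positive constants independent of $\epsilon$.

By \eqref{eq:angle}, $\Pi^*(dr \wedge d\theta) = e^*\big(g^{-1}\, dr \wedge (g\, d\theta - f\, dz)\big)$. The form $dr \wedge (g\, d\theta - f\, dz)$ does not vanish on a surface transverse to the flow. Hence the Jacobian of $\Pi$ at $v$ is at least $c_1/g(e(v))$ in absolute value. Along a Wilson orbit $\dot{z} = g$, and the derivative of $\log g$ is $\partial_z g$, which is bounded. So $z$ increases by at least $c_2\, g(e(v))$ along $\sigma(v \times J)$. For the children $v \in Z_{\epsilon}$ of a given $u$, these are disjoint subarcs of $W(u)$ on which $z$ is $c_3\epsilon$--close to $\pm 1$. The sum of $g(e(v))$ over these children is therefore at most $c_4 \epsilon$. As $\Pi(Z_{\epsilon}) \subseteq Z_{\epsilon}$, the change of variables formula gives ${\rm area}(Z_{\epsilon}) \leq c_5\, \epsilon\ {\rm area}(Z_{\epsilon})$. $_{\blacksquare}$
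\smallskip

The points that some iterate of $\Pi$ sends into $\{\rho = 2\}$ also have zero area. Thus for almost every $u \in B$ with $r(u) > 2$ there is an iterate $u' = \Pi^n(u)$, with $n \geq 0$ and $r(u') > 2$, such that $u' \notin L$ or $\rho(u') < 2$. The segment $K(u')$ starts in $O$, in the second case by Claim 1. Since $\M$ is invariant, all of $K(u')$ lies in $O$. By Lemma \ref{lem:orbits} it contains $\tau(W(u) \cap \W')$. Together with Claim 1 this shows that $O$ is dense.
\end{proof}

\section{An extension theorem for bundles} \label{sec:bundles}

\begin{theorem} \label{thm:bundles} Every $G$--bundle over $\M$ is isomorphic to the restriction of a $G$--bundle over $\K$, and the latter is unique up to isomorphism.
\end{theorem}

\begin{proof} Let $E$ be a $G$--bundle over $\M$. For $u \in C - P$ let \[h(u) : E_{\tau(u^-)} \longrightarrow E_{\tau(u^+)}\] be the transport along $K(u)$. By Lemma \ref{lem:orbits} this is an isomorphism of bundles over $C - P$. Trivializing $E$ near the points $\tau(p_i^{\pm})$ and applying Proposition \ref{prop:removable}, we see that it extends uniquely to an isomorphism over $C$.

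We use $h$ to define a bundle $\widehat{E}$ over $X$, which is the union of the closed sets $X \cap \W'$ and $\sigma(C \times J)$. Over the first set $\widehat{E}$ is $\tau^*E$. Over the second, its fibre at $\sigma(u,z)$ is $E_{\tau(u^-)}$. The two parts are glued by the identity when $z = -2$, by $h(u)$ when $z = 2$, and by the transport along $\tau(u \times [-2,z])$ when $u \in \alpha$. These rules are consistent because $K(u) = \tau(u \times J)$ for $u \in \alpha$. The construction and Lemma \ref{lem:orbits} give:
\begin{itemize}
\item[($*$)] For $u \in C - P$, the transports in $\widehat{E}$ along $\sigma(u \times J)$ and along $W(u)$ are both equal to $h(u)$.
\end{itemize}

The fibres of $\widehat{E}$ at $u^-$ and at $e(u)$ are both $E_{\tau(u^-)}$. Denote this identification by $j_u$. Let \[Y := X \cap \{r = 2\} = \cR \cup W(p_1) \cup W(p_2).\] By a \emph{core} we mean a $G$--bundle over $Y$ together with isomorphisms between its fibres at $p_i^-$ and $e(p_i)$, for $i = 1,2$. The core of $E$ is $(\widehat{E}|_Y, j_{p_1}, j_{p_2})$. Isomorphic bundles have isomorphic cores, so the theorem follows from the next two claims.
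\smallskip

{\it Claim 1.} Bundles $E$ and $F$ over $\M$ with isomorphic cores are isomorphic.

{\it Proof.} Write $X_t$ and $C_t$ for the parts of $X$ and $C$ where $r \leq 2+t$. As $t \to 0$ these compact sets decrease to $Y$ and $P$. Hence for some $\delta > 0$ the isomorphism of cores extends to an isomorphism $\phi : \widehat{E} \to \widehat{F}$ over $X_{\delta}$ that commutes with $j_u$ for all $u \in C_{\delta}$. Choose $\eta > 0$ such that $r - \rho \geq \eta$ on $C \cap \{r \geq 2+\delta\}$.

Suppose that, for some $t \geq \delta$, the isomorphism $\phi$ is defined over $X_t$ and commutes with $j$ on $C_t$. If $u \in C$ and $2+t \leq r(u) \leq 2+t+\eta$, then $e(u) \in X_t$. Define $\phi$ at $u^-$ by requiring that it commute with $j_u$, and extend it along $W(u)$ by transport. The union of these arcs is the product of a compact set and $J$, so this gives an isomorphism over it. It agrees with the old one on $r = 2+t$. We have thus extended $\phi$ to $X_{t+\eta}$. After finitely many steps it is defined over $X$ and commutes with $j$ on $C$.

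It remains to see that the restriction of $\phi$ to $X \cap \W'$ respects the gluing that produces $\M$. On $C \times \{-2\}$ this is the commutation with $j$. On $(C \cap \alpha) \times J$ it follows by transport. On $(C-P) \times \{2\}$ it follows from ($*$), and on $P \times \{2\}$ by continuity. $_{\blacksquare}$
\smallskip

{\it Claim 2.} Sending $F$ to the core of $F|_{\M}$ is a bijection from isomorphism classes of $G$--bundles over $\K$ to isomorphism classes of cores.

{\it Proof.} Let $E = F|_{\M}$. The set of $u \in C$ for which $h(u)$ is the transport in $F$ along $\tau(u \times J)$ is open and closed, and it contains $C \cap \alpha$. By Lemma \ref{lem:paths} it is all of $C$. Hence $\widehat{E}$ is the restriction of $\tau^*F$ to $X$, and the $j_u$ are the obvious identifications.

Now, $\K$ is obtained from $\W$ by identifying two pairs of balls, all four disjoint. To give a bundle over $\K$ is therefore to give a bundle over $\W$ together with isomorphisms between its fibres at $p_i^-$ and $e(p_i)$. So we only need to know that bundles over $Y$ extend to $\W$, and that isomorphisms extend uniquely. This holds for $\cR$ in place of $Y$, because $\cR$ is a deformation retract of $\W$. It then holds for $Y$, because an isomorphism over $\cR$ between two bundles over $Y$ extends uniquely to $Y$: first to $Y \cap \{|z| \leq 1+\epsilon\}$ for a small $\epsilon$, and then along the four arcs that remain. $_{\blacksquare}$
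\end{proof}

\section{Identifying the shape of $\M$} \label{sec:proof}

In this section a neighbourhood of $\M$ is always a compact connected polyhedral $3$--manifold in the interior of $\K$. It has the homotopy type of a complex of dimension at most $2$.

\begin{lemma} \label{lem:H2} Let $\mathcal{L}$ be a local system of Abelian groups on $\K$ and $V$ a neighbourhood of $\M$. Every class in $H^2(V;\mathcal{L})$ vanishes on some smaller neighbourhood.
\end{lemma}
\begin{proof} Lefschetz duality and excision give isomorphisms $H^2(V;\mathcal{L}) \cong H_1(\K,\K - {\rm int}\ V;\mathcal{L})$, natural in $V$. The direct limit of these groups is $H_1(\K,\K - \M;\mathcal{L})$. By Proposition \ref{prop:connected} the set $\K - \M$ is connected. It contains $\partial \K$, whose fundamental group maps onto that of $\K$. Hence the pair $(\K,\K - \M)$ is $1$--connected and the limit is zero.
\end{proof}

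\begin{proof}[Proof of Theorem \ref{thm:shape}] Let $U$ be a neighbourhood of $\M$ and regard its universal cover $\widetilde{U}$ as a $G$--bundle, with $G = \pi_1(U)$. By Theorem \ref{thm:bundles} there is a $G$--bundle $F$ over $\K$ which is isomorphic to $\widetilde{U}$ over $\M$, and hence over some neighbourhood $V \subseteq U$. Since $\K$ has the homotopy type of a graph, there is a map $\psi_U : \K \to U$ with $\psi_U^* \widetilde{U} \cong F$.

Both $\psi_U|_V$ and the inclusion $V \subseteq U$ are covered by equivariant maps $F|_V \to \widetilde{U}$. These are two sections over $V$ of the bundle $F \times_G \widetilde{U}$, whose fibre is simply connected. The only obstruction to a homotopy between them lies in $H^2(V;\mathcal{L})$, where $\mathcal{L} = F \times_G \pi_2(\widetilde{U})$ is defined on all of $\K$. The obstruction is natural under restriction, so by Lemma \ref{lem:H2} it vanishes after shrinking $V$. Thus:
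\begin{itemize}
\item[(a)] $\psi_U|_{\M}$ is homotopic in $U$ to the inclusion.
\end{itemize}

Now regard $\psi_U$ as a self-map of $\K$. By (a), the universal cover of $\K$ and its pullback under $\psi_U$ are isomorphic over $\M$. By the uniqueness in Theorem \ref{thm:bundles} they are isomorphic over $\K$. Since $\K$ is aspherical:
\begin{itemize}
\item[(b)] $\psi_U$ is homotopic in $\K$ to the identity.
\end{itemize}

Let $A$ be an ANR. A map $\M \to A$ extends to a map $a : U \to A$ for some $U$, and by (a) it is homotopic to the restriction of $a \circ \psi_U$. If two maps $\K \to A$ are homotopic on $\M$, they are homotopic on some $U$. Composing with $\psi_U$ and using (b), they are homotopic on $\K$. Hence $[\K,A] \to [\M,A]$ is a bijection.
\end{proof}

\section{A minimal set that is not movable} \label{sec:example}

We now prove Theorem \ref{thm:example}. The plan is to make the increase in radius from a point to its child take only the values of a rapidly decreasing sequence $\lambda_n$. The increase is a smooth function, so it also takes intermediate values, and the orbit of $\tau(p_1^-)$ has to be steered away from the places where this happens. Steering is possible because, where $g$ is extremely small, a $C^{\infty}$--small change of $g$ rotates the orbits by any angle we like.

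\subsection{} \label{sub:local} Start with a Kuperberg plug in which, as in the usual construction, the image of $\sigma$ meets $O_1 \cup O_2$ only in $\sigma(P \times J)$. Write $x = r-2$ and $s = 1-|z|$, and regard $g$ and $\omega$ as functions of $(x,s)$. Let $\vartheta_j$ be the angle of $e(p_j)$. For $v$ near $p_j$, the Wilson orbit of $e(v)$ meets the half-plane $\theta = \vartheta_j$ at a nearby point $(x,s)$. This defines a chart on $L$ near $p_j$, whose inverse has the form \[(x,s) \longmapsto \big(2+x+q_j(x,s),\ \theta_j(x,s)\big).\]

Near the origin the functions $g$, $q_1$, $q_2$ are nonnegative and vanish only at the origin. We may replace them with any other smooth functions with these properties, provided the change is $C^1$--small and supported close to the origin. Indeed, for $v$ near $P$ redefine $\sigma(v,z)$ by flowing from the point of the half-plane that now corresponds to $v$, with the new Wilson field, for the same time as before. The new $\sigma$ is $C^1$--close to the old one and agrees with it away from $P \times J$. It is therefore an embedding with transverse slices, it satisfies (I1)--(I4), and it defines a Kuperberg plug.

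Let $\Theta_{ij} \subseteq \R/\Z$ be the closed arc of length $\eta$ centered at $(\vartheta_j - \theta_i)/2\pi$, and let $\Theta$ be the union of these four arcs. Fix $\kappa, w \in (0,1)$ and $\eta < 1/100$ such that
\begin{equation} \label{eq:disjoint} \Theta, \quad \Theta - \kappa \quad \text{and} \quad [w-2\eta,w+2\eta] \quad \text{are pairwise disjoint in } \R/\Z. \end{equation}

Take $d \ll \eta$ and $Q = [-d,d]^2$. On $2Q$ the functions $g$ and $q_j$ are $O(d^2)$ and their gradients are $O(d)$. So a change of $C^1$--size $O(d)$ makes $g \equiv \gamma_0$ and $q_1 = q_2 \equiv \lambda_0$ on $Q$, for any sufficiently small positive constants $\gamma_0$ and $\lambda_0$. All further changes take place in the interior of $Q$, where $q := q_1 = q_2$. The zero at the origin will be restored in the limit.

The number of \emph{turns} in an interval $I \subseteq [-d,d]$, at a given $x$, is $\int_I ds/2\pi g(x,s)$. Let $\Omega(x,s)$ be the constant $\omega(0,-d)$ plus the number of turns in $[-d,s]$. Let $L_Q \subseteq L$ consist of the points whose chart coordinates lie in $Q$, and write $x(u) = r(u)-2$. Suppose $u \in L_Q \cap L_i$ and $x = x(u) > 0$ is small. By \eqref{eq:angle} the children of $u$ in $L_Q \cap L_j$ correspond to the solutions $s$ of
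\begin{equation} \label{eq:crossing} \Omega(x,s) \equiv t_j(u) \pmod 1, \end{equation}
where $t_j(u) = (\vartheta_j - \theta(u))/2\pi - \omega(x,-d) + \omega(0,-d)$ lies in $\Theta_{ij}$. Such a child $v$ has $x(v) = x + q(x,s)$. The same holds for the lower half of $W(p_1)$, with $x = 0$, $j = 1$ and $s < 0$. Outside $L_Q$ the function $r - \rho$ has a positive lower bound, which later changes do not affect.

\subsection{The scales} \label{sub:scales} Suppose $g \equiv \gamma$ on $\{|x| \leq b''\} \times I$. To \emph{lower} $g$ on $I$, with floor $I' \subseteq {\rm int}\ I$, across $[b',b'']$ is to replace $g$ with $(1-\beta)g + \beta\gamma'$. Here $0 < \gamma' < \gamma$ and $\beta = \beta_1(|x|)\beta_2(s)$ is a product of cutoff functions: $\beta_1 = 1$ on $[0,b']$ and $\beta_1 = 0$ beyond $b''$, while $\beta_2 = 1$ on $I'$ and $\beta_2 = 0$ outside $I$. The $C^m$--size of this change is at most $\gamma \|\beta\|_{C^m}$, whatever $\gamma'$ is. By choosing $\gamma'$ we can give the number of turns in $I$, for $|x| \leq b'$, any sufficiently large value. \emph{Every lowering will increase that number by an integer.}

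Set $d_k = 10^{-k-1}d$, $b_0 = d/10$ and $I_{-1} = [-d,d]$. We choose inductively \[b_0 \gg \gamma_0 \gg \lambda_0 \gg b_1 \gg \gamma_1 \gg \lambda_1 \gg \ldots,\] each as small as needed in terms of everything chosen before, and with $b_n/\lambda_n$ and $\lambda_n/\lambda_{n+1}$ even integers. In particular, $b_1$ is so small that $t_j(u) \in \Theta_{ij}$ for $x(u) \leq b_1$ and that $r - \rho > b_1$ outside the interior of $L_Q$. Let $k = \lfloor n/3 \rfloor$. Step $n$ has four parts.
\smallskip

(1) If $n \geq 1$, choose $b_n$ and lower $g$ across $F_n := [b_{n-1}/10,b_{n-1}/5]$ as follows:
\[\begin{array}{lll}
n & \text{on} & \text{with floor} \\ \hline
3k & |s| \leq 6d_k & |s| \leq 5d_k \\
3k+1 & |s| \leq 0.9d_k \text{ and } \pm[1.5d_k,4.5d_k] & |s| \leq 0.8d_k \text{ and } \pm[2d_k,4d_k] \\
3k+2 & |s| \leq 0.8d_k & |s| \leq 0.6d_k
\end{array}\]
The symbol $\gamma_n$ stands for the new constants, one for each interval.
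\smallskip

(2) If $n = 3k$, choose an interval $I_k$ whose endpoints are close to $\pm d_k$ and satisfy $\Omega(b_n,s) \equiv w$. The \emph{walls} of $I_k$ are the two intervals around its endpoints on which $\Omega(b_n,\cdot)$ runs from $w - \eta$ to $w + \eta$. They lie in $0.9d_k < |s| < 1.1d_k$, and $g$ will never be changed on them again. Let $Z_k^-$ and $Z_k^+$ be the lower and upper components of $I_{k-1} - I_k$. For $k \geq 1$ the intervals $Z_k^-$, $I_k$ and $Z_k^+$ contain whole numbers of turns at $x = b_n$. In step $3k+1$ we make these three numbers multiples of $3$ for $|x| \leq b_{3k}/10$.
\smallskip

(3) Define
\[K_n(x,s) = \chi_k(s)\Big(\zeta_n(x) + \big(\zeta'_n(x) - \zeta_n(x)\big)\, \psi\big(\Omega(b_n,s)\big)\Big).\]
The functions involved are smooth with values in $[0,1]$, and:
\begin{itemize}
\item $\chi_k$ equals the characteristic function of $I_k$ outside the walls of $I_k$;
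\item $\zeta_n = 1$ for $|x| \leq b_n/4$ and $\zeta_n = 0$ for $|x| \geq b_n/2$;
\item $\zeta'_n = 1$ for $|x| \leq 2b_n$ and $\zeta'_n = 0$ for $|x| \geq 4b_n$;
\item $\psi$ is defined on $\R/\Z$, with $\psi = 1$ on $\Theta$ and $\psi = 0$ on $\Theta - \kappa$.
\end{itemize}
Choose $\lambda_n$ so that $\lambda_n K_n$ is small, and so that the current $\Omega$ varies by less than $\eta$ when $x$ varies by at most $2\lambda_n$.
\smallskip

(4) If $n = 3k+2$, lower $g$ also on $\pm[2d_k,4d_k]$, with floors $\pm[2.5d_k,3.5d_k]$, across $F_n$, to constants $\gamma_k^* \ll \lambda_n$.
\smallskip

Finally, set \[q = \lambda_0 - \sum_{n \geq 0} (\lambda_n - \lambda_{n+1})K_n = \sum_{n \geq 0} (\lambda_n - \lambda_{n+1})(1 - K_n).\] The cutoffs used to lower $g$ in step $n$ depend only on $b_{n-1}$ and $d_k$, so they are known before $\gamma_{n-1}$ is chosen. We can therefore arrange that the changes of $g$ and $q$ due to step $n$ have $C^{n+1}$--size less than $2^{-n}d$. Their supports shrink to the origin. In the limit $g$ and $q$ are smooth and nonnegative, and they vanish exactly at the origin. Denote by $\Omega^0$ the function $\Omega$ of this limit $g$.

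\subsection{The set of radii} For $k \geq 0$ let \[A_k = \lambda_{3k+2}\Z + [0,2\lambda_{3k+3}], \qquad A'_k = A_k \cup \big(\lambda_{3k+1}\Z + [0,2b_{3k+2}]\big).\] The set $A'_k$ misses the intervals
\begin{equation} \label{eq:gaps} \lambda_{3k+1}\big(m + \tfrac12\big) + \lambda_{3k+2}\big[\tfrac13,\tfrac23\big], \qquad m \in \Z. \end{equation}
For $n = 3k-1$, $3k$, $3k+1$ let $c_n = b_n + \frac12\lambda_{3k+1} + \frac23\lambda_{3k+2}$, which is the right endpoint of one of these intervals. For $n \geq 2$ we call $[c_n,c_{n-1})$ \emph{level $n$}. Let $\Lambda$ be the compact set that consists of $0$, the points of $A_k$ in level $3k+2$, and the points of $A'_k$ in levels $3k$ and $3k+1$.

We divide $\Lambda - \{0\}$ into \emph{pieces}. In level $3k+2$ these are its components, which have diameter at most $2\lambda_{3k+3}$. In levels $3k$ and $3k+1$ they are its portions between consecutive intervals \eqref{eq:gaps}, which have diameter at most $\lambda_{3k+1}$. In all three levels, different pieces are at least $\lambda_{3k+2}/3$ apart.

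Choose $x_k \in \lambda_{3k+2}(\Z + \frac12)$ as close as possible to $b_{3k+1}/20$. It lies in level $3k+2$, and $[x_k,x_k + \lambda_{3k+2}/6]$ misses $\Lambda$.

\begin{lemma} \label{lem:Lambda} Let $x \in \Lambda$ and $x < x_0$. If $x$ is in level $n$, then $x + \lambda_n \in \Lambda$. If $k \geq 1$ and $x < c_{3k}$, then $x + \lambda_{3k} \in \Lambda$.
\end{lemma}
\begin{proof} If $x$ is in level $3k+2$, then $x + \lambda_{3k+2}$ lies in $A_k \subseteq A'_k$ and in level $3k+2$ or $3k+1$. So it lies in $\Lambda$.

In the remaining cases $x < c_{3k-1}$, we add $\lambda_{3k}$ or $\lambda_{3k+1}$, and the sum $x'$ is at least $c_{3k+1}$. Observe that $\Lambda \cap [0,c_{3k-1}) \subseteq A'_k$, because $c_{3k+2} < 2b_{3k+2}$. Since $A'_k$ is $\lambda_{3k+1}$--periodic, $x' \in A'_k$. This suffices if $x' < c_{3k-1}$. Otherwise $x'$ is in level $3k-1$ and belongs to $b_{3k-1} + [0,2\lambda_{3k}] \subseteq A_{k-1}$.
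\end{proof}

\subsection{Steering the orbits} For each $k \geq 0$ we make two more changes to $g$.

First, lower $g$ on $\pm[2.5d_k,3.5d_k]$, with floors $\pm[2.8d_k,3.2d_k]$, across $[x_k,x_k + \lambda_{3k+2}/6]$. This change is small because $\gamma_k^* \ll \lambda_{3k+2}$. The new constants can be as small as we please. For $k \geq 1$ we choose them so that, for $|x| \leq x_k$, the intervals $Z_k^-$ and $Z_k^+$ contain the same number of turns $m_k$, and \[m_k \equiv 2 \pmod 3.\]

Second, add $\mu^{\pm}(x)\beta^{\pm}(s)$ to $1/2\pi g$. Here $\beta^{\pm} \geq 0$ are bump functions of integral $1$ supported in the two new floors. The functions $\mu^{\pm}$ are smooth, take values in $[0,1]$, are supported in $(x_{k+1},x_k)$ and are constant on each piece. Whatever these constants are, we can interpolate between them with bounds on the derivatives that depend only on $\lambda_{3k+5}$. So this change is also small if $g$ has been made small enough on the floors. We arrange that both changes have $C^{k+1}$--size less than $2^{-k}d$. Then the final $g$ is still smooth and vanishes exactly at the origin.

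On a piece $E \subseteq (x_{k+1},x_k)$ the constants are chosen as follows.
\begin{itemize}
\item[(a)] If $E$ meets some $[c_n,4b_n]$, then $\mu^- = \kappa$ and $\mu^+ = 1-\kappa$.
\item[(b)] If $E$ meets some $F_n$, choose $\mu^-$ so that $\Omega^0(x,s) + \mu^- \notin \Theta$ for all $x \in E$ and all $s$ in the four walls of $I_k$ and $I_{k+1}$. On each wall these values of $\Omega^0$ lie in an arc of length $4\eta$, so the excluded values of $\mu^-$ have measure at most $80\eta < 1$. Then choose $\mu^+$ so that $\Omega^0(x,d) + \mu^- + \mu^+ \equiv \Omega^0(b_0,d)$ for one $x \in E$.
\item[(c)] Otherwise $\mu^- = \mu^+ = 0$.
\end{itemize}

This completes the definition of the plug.

\begin{lemma} \label{lem:steps} Let $x \in \Lambda$ with $x < x_0$ be in level $n$, and let $\Omega(x,s) \in \Theta$. Then $s$ is not in a wall of $I_j$ for any $j$ with $3j < n$. Moreover, \[q(x,s) = \begin{cases} \lambda_{3j} & \text{if } s \in Z_j^{\pm} \text{ with } 3j < n, \\ \lambda_n & \text{otherwise.} \end{cases}\] The same holds for $x = 0$ and $s < 0$, with $n = \infty$.
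\end{lemma}
\begin{proof} Let $x \in (x_{k+1},x_k)$. On $I_k$ and its walls we have $\Omega \equiv \Omega^0 + \mu^-$.

We first check that $s$ avoids the walls of every $I_j$ with $x \leq 4b_{3j}$. Such a $j$ is at most $k+1$. In cases (a) and (c) every lowering is either complete or absent at $x$, so it adds a whole number of turns. Hence $\Omega^0$ is within $\eta$ of $w$ on these walls, while $\Omega \equiv \Omega^0$ or $\Omega \equiv \Omega^0 + \kappa$ there. The assertion follows from \eqref{eq:disjoint}. In case (b) the walls of $I_k$ and $I_{k+1}$ are avoided by the choice of $\mu^-$. For $j < k$, the incomplete lowerings and the supports of $\beta^{\pm}$ lie between the walls of $I_j$. By the choice of $\mu^+$, the total number of turns that they add is within $\eta$ of an integer. So $\Omega$ is within $2\eta$ of $w$ on those walls, and \eqref{eq:disjoint} applies again.

Next we compute $K_m(x,s)$ for each $m$. We claim that it equals $\chi_{\lfloor m/3 \rfloor}(s)$ if $x < c_m$, and $0$ if $x \geq c_m$. This is clear unless $b_m/4 \leq x \leq 4b_m$ and $\chi_{\lfloor m/3 \rfloor}(s) \neq 0$. In that case $\Omega^0(x,s)$ is, modulo $1$, the argument of $\psi$ in the definition of $K_m$. If $x < c_m$ we are in case (c), this argument lies in $\Theta$, and $\psi = \zeta'_m = 1$. If $x \geq c_m$ we are in case (a), the argument lies in $\Theta - \kappa$, and $\psi = \zeta_m = 0$. This proves the claim.

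Thus $K_m(x,s) = 1$ if $m < n$ and $s \in I_{\lfloor m/3 \rfloor}$, and $K_m(x,s) = 0$ otherwise. The series for $q$ telescopes to the stated value. For $x = 0$ one argues as in case (c).
\end{proof}

\subsection{Counting descendants} Call $v \in L_Q$ \emph{admissible} if $x(v) \in \Lambda \cap (0,x_0)$. By Lemmas \ref{lem:Lambda} and \ref{lem:steps}, a child of an admissible point is either admissible or has $x > x_0$. The same is true of the children that lie on the lower half of $W(p_1)$. Children outside $L_Q$, and those with $s \in Z_0^{\pm}$, always have $x > x_0$.

Let $E_0$ be the last component of $\Lambda$ before $x_0$. For $v$ admissible, let $N(v)$ be the number of points with $x \in E_0$ among $v$ and its descendants. Put $N(v) = 0$ if $x(v) > x_0$.

As $x$ ranges over a component of $\Lambda$ and $t_j(u)$ over $\Theta_{ij}$, no solution of \eqref{eq:crossing} meets the walls mentioned in Lemma \ref{lem:steps}. Hence the number of solutions between two consecutive walls is constant. By downward induction on the radius, $N(v)$ depends only on the component of $\Lambda$ containing $x(v)$ and on the disk $L_i$ containing $v$. Notice also that if one of the intervals between these walls contains a whole number $m$ of turns, then it accounts for exactly $m$ children in each of $L_1$ and $L_2$.

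For $k \geq 1$ consider $H_k = [5b_{3k+1},b_{3k}/11]$. It lies in level $3k+1$, and the pieces that meet it are of type (c). At its points each $Z_j^{\pm}$ with $1 \leq j < k$ contains $m_j$ turns, while the numbers of turns in $Z_k^{\pm}$ and $I_k$ are multiples of $3$. In particular $N(v)$ does not depend on the disk $L_i$ when $x(v) \in H_k$. Let $N_k$ be its value on the interval $\lambda_{3k} + [0,2b_{3k+2}] \subseteq \Lambda \cap H_k$, and set \[S_0 = 0, \qquad S_k = m_1N_1 + \ldots + m_kN_k.\] If $x(u) \leq 2b_{3j+2}$, then every child of $u$ with $s \in Z_j^{\pm}$ has $N = N_j$.

\begin{lemma} \label{lem:divisible} For $k \geq 1$, $S_k$ is divisible by $3^k$ and $N_k$ is divisible by $3^{k-1}$. For $k \geq 2$, $N(v)$ is divisible by $3^{k-2}$ whenever $v$ is admissible and $x(v) \leq b_{3k}/12$.
\end{lemma}
\begin{proof} Assume inductively that $3^{k-1}$ divides $S_{k-1}$. If $x(v) \in H_k$, the description above gives
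\begin{equation} \label{eq:recursion} N(v) = 4S_{k-1} + 3\sum N(v'), \end{equation}
where $v'$ runs over some of the children of $v$, all with $x(v) < x(v') \leq x(v) + \lambda_{3k}$. If moreover $x(v) \leq b_{3k}/12$, we can iterate this formula $k$ times without leaving $H_k$. We conclude that $3^{k-1}$ divides $N(v)$ for $x(v) \in [5b_{3k+1},b_{3k}/12]$. In particular it divides $N_k$. Applying \eqref{eq:recursion} once more gives $N_k \equiv 4S_{k-1} \pmod{3^k}$. Since $3$ divides $1+4m_k$, \[S_k \equiv (1+4m_k)S_{k-1} \equiv 0 \pmod{3^k}.\]

It remains to consider $x(v) < 5b_{3k+1}$, and we use induction on the number of descendants of $v$. As $x(v) < x_{k-1}$, each $Z_j^{\pm}$ with $1 \leq j \leq k-2$ contains $m_j$ turns, and the corresponding children contribute $4S_{k-2}$. Those in $Z_{k-1}^{\pm}$ contribute a multiple of $N_{k-1}$. Those in $I_{k-1}$ have $x \leq x(v) + \lambda_{3k} \leq b_{3k}/12$, so they are covered by the first paragraph or by the inductive hypothesis.
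\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}] The forward orbit of $y = \tau(p_1^-)$ is dense in $\Sigma$. By Lemma \ref{lem:orbits} it returns to the transversal $D = \{\tau(v^-) : v \in {\rm int}\ L\}$ exactly at the children $v$ on the lower half of $W(p_1)$ and at their descendants. All of these are admissible or have $x > x_0$. It follows that \[T = \{\tau(v^-) \in \Sigma \cap D : x(v) \in E_0\}\] is compact and open in $\Sigma \cap D$. It is nonempty: starting from an admissible descendant and passing repeatedly to a child in the innermost interval, we go up through the levels in steps $\lambda_n$ and end by reaching $E_0$ in steps $\lambda_2$.

For a small $\epsilon > 0$ define $\xi : \Sigma \to \R/\Z$ by $\xi(\varphi_t(y')) = t/\epsilon$ for $y' \in T$ and $0 \leq t \leq \epsilon$, and by $\xi = 0$ elsewhere. This map is continuous. Along the forward orbit of $y$ its real lift counts the visits to $T$, and by minimality there are infinitely many. So $\xi$ has no continuous real lift on $\Sigma$, and its class in $\check{H}^1(\Sigma;\Z) = [\Sigma,\R/\Z]$ is nonzero. Fix $k \geq 1$ and let $\ell = 3^{k-1}$.
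\smallskip

{\it Claim 1.} If the forward orbit of $y$ reaches $\tau(v^-) \in D$ with $x(v) < x_{k+1}$, then the number of visits to $T$ up to that moment is divisible by $\ell$.

{\it Proof.} Let $p_1 = u_0, u_1, \ldots, u_n = v$ be the chain of children leading to $v$. By Lemma \ref{lem:orbits} the number of visits is the sum, over $i$, of the values of $N$ at those children of $u_i$ which precede $u_{i+1}$ along $W(u_i)$. All the $u_i$ have $x < x_{k+1} < \lambda_{3k}$, so $u_{i+1}$ corresponds to some $s \in I_k$. The orbit $W(u_i)$ meets first its children in $L_Q \cap L_1$, with $s$ increasing, and then those in $L_Q \cap L_2$, with $s$ decreasing. Hence the preceding children outside $I_k$ contribute $S_k$ if $u_{i+1} \in L_1$, and $3S_k$ if $u_{i+1} \in L_2$. Those in $I_k$ have $x \leq x_{k+1} + \lambda_{3k+3} \leq b_{3k+3}/12$. By Lemma \ref{lem:divisible} all these contributions are divisible by $\ell$. $_{\blacksquare}$
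\smallskip

{\it Claim 2.} There is a continuous $\xi' : \Sigma \to \R/\Z$ with $\xi = \ell\xi'$.

{\it Proof.} Lift the flow to the cyclic covering $\{(y',a) \in \Sigma \times \R/\Z : \ell a = \xi(y')\}$. The condition in Claim 1 holds on a neighbourhood of $y$ in the transversal $D$. So the closure of the forward orbit of $(y,0)$ meets the fibre over $y$ only at $(y,0)$. Take a minimal set $\Sigma'$ in this closure. It projects onto $\Sigma$, so it has exactly one point over $y$. A deck transformation which sends some point of $\Sigma'$ into $\Sigma'$ preserves $\Sigma'$, by minimality, and must then be the identity. Hence $\Sigma'$ is the graph of the required map. $_{\blacksquare}$
\smallskip

Thus the class of $\xi$ is divisible by every power of $3$. Suppose now that $\Sigma$ is movable. Extend $\xi$ to a neighbourhood $U$ of $\Sigma$, and let $V \subseteq U$ be a compact polyhedral neighbourhood as in the definition of movability. For each $\ell = 3^{k-1}$ the class of $\xi$ is divisible by $\ell$ on some neighbourhood of $\Sigma$. Since $V$ deforms into that neighbourhood within $U$, the class of $\xi|_V$ is divisible by $\ell$ too. But $H^1(V;\Z)$ is a finitely generated free Abelian group, so this class is zero. This contradicts the fact that its restriction to $\Sigma$ is nonzero.
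\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Theorem \ref{thm:shape} determines the shape of $\Sigma$ whenever $\Sigma = \M$. Besides the generic flows, this covers the example of Ghys \cite{ghys} and the real analytic example of G. and K. Kuperberg \cite{kuperbergs}. The functions used in Section \ref{sec:example} are flat along the periodic orbits, so that construction says nothing about analytic plugs.

Problem 4.2 in \cite{dreams} asks how the shapes of $\Sigma$ and $\M$ are related when the two sets differ. By Theorem \ref{thm:shape} the shape of $\M$ is the same for all Kuperberg flows. By Theorem \ref{thm:example} the minimal set need not even be shape dominated by $\M$, since a compactum dominated by a movable one is movable.

\end{document}
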